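\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Eb}{\overline{\mathscr{E}}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Const}{\mathrm{Const}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
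\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Constructing Finite Colimits in Elementary Higher Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rasekh's axioms for an elementary higher topos include finite colimits, and he asks whether these can be built from universes. We prove that, given a subobject classifier and a natural number object, his comparison of the local and global axioms needs no colimits, and that the remaining axioms produce all finite colimits of $n$-truncated objects for every finite $n$. This extends the theorem of Mikkelsen and Par\'e to elementary $(n,1)$-toposes. For $n=\infty$ we construct all finite colimits from closed universes, provided that they satisfy replacement and that Postnikov towers converge, and we show that neither proviso can be dropped. Finally, we disprove the conjecture that every elementary $(n+1,1)$-topos is the truncation of an elementary $\infty$-topos.
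\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Colimits in Elementary Toposes}
Finite colimits were among the original axioms for an elementary topos, until Mikkelsen and Par\'e showed that they follow from the others \cite{Mik,Par}. The higher theory began in the same way. Shulman \cite{Shu17} and Rasekh \cite{Ras} both require an elementary $\infty$-topos to have finite colimits, and Rasekh requires the same of an elementary $(n,1)$-topos.

The main theorem of \cite{Ras} compares two ways to state the remaining axioms for a finitely complete and cocomplete $\infty$-category. The \emph{local} axioms ask for local Cartesian closure and sufficient universes. The \emph{global} axioms ask for sufficient complete Segal universes. Adding a subobject classifier gives the definition of an elementary $\infty$-topos. In \cite[Subsection 1.6]{Ras} Rasekh poses the problem of constructing coequalizers from universes. Our goal is to turn the colimits in this theory from a hypothesis into a conclusion.

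\subsection{What Is Known}
Frey and Rasekh constructed finite coproducts from local Cartesian closure and a subobject classifier \cite{FR}. In homotopy type theory, Rijke built $n$-truncations as images in a universe \cite{Rij}, and Bezem, Buchholtz, Grayson and Shulman built the circle from $\bZ$-torsors \cite{BBGS}. Cavallo and Coquand survey constructions of this kind, including Eilenberg--Mac Lane spaces, that rest on Rijke's axiom of replacement \cite{CC}. General pushouts can be encoded if there is an \emph{impredicative} universe \cite{AFS,Shu18}, but the $\infty$-category of spaces has no such universe containing an infinite set.

There are also obstructions. The $\pi$-finite spaces have sufficient universes but no circle \cite{Ane}. The truncated spaces have no $2$-sphere \cite{FR}, and universes of truncated types give a model of univalence without suspensions \cite{BBGS}. The recent proofs of the internal language conjecture \cite{Mar,Pet}, which build on \cite{AP}, use a definition that omits colimits. To our knowledge, no construction of general pushouts from the topos axioms was known beyond the level of sets.

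\subsection{Local vs.\ Global without Colimits}
We first remove the colimits from the comparison theorem (Theorem \ref{thm:localglobal}).

\begin{thmA}
Let $\E$ be a finitely complete $\infty$-category with a subobject classifier. Assume that $\E$ has a natural number object, or is idempotent complete, or has finite coproducts. Then the following are equivalent:
\begin{itemize}
\item $\E$ is locally Cartesian closed and has sufficient universes.
\item $\E$ has sufficient complete Segal universes.
\end{itemize}
\end{thmA}

The statement in \cite{Ras} does not mention the subobject classifier, but its proof uses that coproducts are disjoint, and without some such assumption it fails (Example \ref{ex:lattice}).

\subsection{The Mikkelsen--Par\'e Theorem in Every Finite Dimension}
Our central result recovers the colimits (Theorem \ref{thm:main} and Corollary \ref{cor:iff}). Call a universe \emph{closed} if it contains the subobject classifier and is closed under dependent sums, dependent products and identity types.

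\begin{thmB}
Let $1\le n<\infty$, and let $\E$ be a locally Cartesian closed $\infty$-category with a subobject classifier in which every $(n-1)$-truncated morphism is classified by a universe.
\begin{enumerate}
\item If $\E$ has a natural number object, then the $n$-truncated objects form a reflective subcategory $\tau_n\E$ with all finite colimits, and $\tau_n\E$ is an elementary $(n+1,1)$-topos.
\item If $\E$ is an $(n+1,1)$-category, then it has finite colimits if and only if it has a natural number object.
\item If $\E$ has one closed universe, then it has a natural number object.
\end{enumerate}
\end{thmB}

So in every finite dimension greater than one, the colimit axiom is equivalent to the axiom of infinity, and it is redundant if the universes are closed. Part (1) assumes no closure property of the universes. It applies in particular to the $\infty$-category presented by a model of type theory with enough univalent universes and propositional resizing \cite{AP}.

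The proof is an induction on $n$. By Kraus and von Raumer \cite{KvR}, the path spaces of a coequalizer form a free local system. We reverse this: we build the free local systems one truncation level down, and recover the coequalizer as their image in a universe, in the manner of \cite{Rij,BBGS}. W\"arn's zigzag construction \cite{War} describes the same path spaces by infinitely many pushouts, but carrying out that iteration internally requires a universe closed under them. We use a simplicial resolution instead, in the spirit of \cite{DK}. Its terms are objects of finite lists, and its realization is a \emph{finite} colimit.

\subsection{Infinite Dimension}
The statement one would most like is Theorem B for $n=\infty$. Truncated spaces rule this out, but their universes are not even closed under delooping. The natural repair is \emph{replacement}: a type with small identity types that is covered by a small type is small. We show that this is still not enough, and we prove the theorem under one more hypothesis (Theorems \ref{thm:infty} and \ref{thm:counter}).

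\begin{thmC}
Let $\E$ be locally Cartesian closed with a subobject classifier, and assume that every morphism is classified by a closed universe satisfying replacement.
\begin{enumerate}
\item If Postnikov towers converge in $\E$, then $\E$ has all finite colimits and is an elementary $\infty$-topos in the sense of Shulman and Rasekh.
\item In general $\E$ need not have pushouts, even if it contains the $\infty$-category of spaces with all of its colimits.
\end{enumerate}
\end{thmC}

Replacement is necessary for the conclusion of (1), by \cite{Rij}. Finally, Rasekh conjectured that for $n>1$ every elementary $(n+1,1)$-topos is of the form $\tau_n\E$ for an elementary $\infty$-topos $\E$ \cite[Section 8]{Ras}. We use Theorem B to disprove this (Theorem \ref{thm:nolift}).

\begin{thmD}
For every $n\geq 1$ there is an elementary $(n+1,1)$-topos that is not the $n$-truncation of any elementary $(m+1,1)$-topos with $n<m\le\infty$.
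\end{thmD}

\subsection{Where to Go from Here}
Two questions remain open.
\begin{enumerate}
\item \textbf{Hypercompleteness:} Convergence of Postnikov towers is sufficient in Theorem C, but it is not necessary, as Grothendieck $\infty$-toposes show. Our counterexample uses nontrivial $\infty$-connected objects. We do not know whether it suffices to exclude these.
\item \textbf{The subobject classifier alone:} We do not know whether Theorem A holds with none of its three alternative hypotheses.
\end{enumerate}

\subsection{Background}
We assume familiarity with $\infty$-categories \cite{HTT} and with the basic manipulations of identity types \cite{UF}. Inaccessible cardinals are used only to manage size and to supply closed universes in Section \ref{sec:examples}.

\section{From \texorpdfstring{$\infty$}{oo}-Categories to Natural Numbers}\label{sec:conv}
Throughout, $\E$ is a finitely complete $\infty$-category. We collect the notation and facts that we need.

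\begin{enumerate}
\item We write $\tau_n\E$ for the full subcategory of $n$-truncated objects, and call $\E$ an $(n+1,1)$-category if $\tau_n\E=\E$. \emph{Sets} and \emph{propositions} are the $0$-truncated and $(-1)$-truncated objects. The $\infty$-category of spaces is $\s$.

\item The Yoneda embedding $\E\to\sP(\E)$ preserves finite limits and all dependent products that exist, and homotopy type theory can be interpreted in $\sP(\E)$ \cite{Shu19}. This justifies reasoning with $\Sigma$, $\Pi$ and identity types. Outside Section \ref{sec:local}, a \emph{type} in context $\Gamma\in\E$ is an object of $\E_{/\Gamma}$. Our hypotheses pass to slices, so we usually suppress $\Gamma$. We never use the colimits or truncations of $\sP(\E)$ in this language.

\item\label{it:univ} A \emph{universe} is an object $\U$ with a univalent morphism $\U_*\to\U$. This means that pullback gives a monomorphism $\Map(\Gamma,\U)\to(\E_{/\Gamma})^\simeq$ for every $\Gamma$. The pullbacks of $\U_*\to\U$ are \emph{classified by $\U$}, or \emph{$\U$-small}. A \emph{complete Segal universe} is a complete Segal object $\U_\bullet$ with a fully faithful map from the Cartesian fibration it represents to the codomain fibration. There are \emph{sufficient} (complete Segal) universes if every morphism is classified by one. We use two facts.
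\begin{itemize}
\item If $\U_\bullet$ is a complete Segal universe, then $\U_0$ is a universe. If $A$ and $B$ over $\Gamma$ are both $\U_0$-small, then the pullback of $\U_1\to\U_0\times\U_0$ along their classifying maps is an internal mapping object $[A,B]_\Gamma$ \cite[Section 4]{Ras}.
\item If $\E$ is locally Cartesian closed, then every universe is the $\U_0$ of a complete Segal universe \cite[Theorem 4.4]{RasU}.
\end{itemize}

\item Following \cite{Ras}, an \emph{elementary $(n+1,1)$-topos} is a finitely cocomplete, locally Cartesian closed $(n+1,1)$-category with a subobject classifier $\Omega$, in which every $(n-1)$-truncated morphism is classified by a universe. We allow $n=\infty$.

\item\label{it:omega} Let $\E$ be locally Cartesian closed with a subobject classifier. Then $\tau_0\E$ is an elementary topos. Propositional truncation is given by $\|A\|=\prod_{p:\Omega}((A\to p)\to p)$, so we have images and surjections. A proposition about the elements of the target of a surjection can be checked on the source. Being contractible, being $k$-truncated and being $\U$-small are propositions.

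By \cite{FR}, $\E$ has disjoint and universal finite coproducts, and two disjoint subobjects whose join is everything exhibit a coproduct. Hence $f$ and $g$ are pullbacks of $f+g$, and a universe classifying $f+g$ classifies both.

\item\label{it:fix} For $f:X\to X$ put $\Fix(f)=\sum_{x:X}(fx=x)$. For $\alpha:X\to Y$ and $\beta:Y\to X$ we have $\Fix(\alpha\beta)\simeq\Fix(\beta\alpha)$, as both are equivalent to $\sum_{x,y}(\alpha x=y)\times(\beta y=x)$.

\item\label{it:real} For finite $k$, a $(k+1,1)$-category with finite colimits has geometric realizations of simplicial objects \cite[Lemma 1.3.3.10]{HA}.

\item\label{it:insert} Let $F,G:\B\to\C$ be functors. We can form the $\infty$-category of objects $b$ equipped with a map $Fb\to Gb$. Given two transformations $F\to G$, we can also form the $\infty$-category of objects $b$ equipped with a path between their components. In either case a diagram has a colimit, computed in $\B$, if its image in $\B$ has a colimit preserved by $F$. Indeed, the universal property of $F(\mathrm{colim}\,b)$ supplies the extra structure, and the mapping spaces are finite limits of the spaces $\Map(b,b')$ and $\Map(Fb,Gb')$.

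\item We say that $\E$ has a \emph{natural number object} $\bN$ if the ordinary category $\tau_0\E$ has one. In the situation of (\ref{it:omega}), it satisfies induction for propositions in every context.
\end{enumerate}

The following lemma shows that such an $\bN$ also has the expected universal property for untruncated types. For related comparisons see \cite{RasN}.

\begin{lemma}\label{lem:rec}
Let $\E$ be locally Cartesian closed with $\Omega$ and $\bN$. For a family of types $H_j$ and maps $\sigma_j:H_j\to H_{j+1}$ indexed by $j:\bN$, evaluation at $0$ is an equivalence
\[
\sum_{\varphi:\prod_jH_j}\ \prod_{j}(\varphi_{j+1}=\sigma_j\varphi_j)\ \xrightarrow{\ \simeq\ }\ H_0 .
\]
\end{lemma}

\begin{proof}
Let $\Sol$ be the fiber over $h:H_0$, and let $\Sol_j$ be the analogous type of sequences defined on $[j]=\{i\le j\}$. Then $\Sol_0$ is contractible. Since $[j+1]=[j]+\{j+1\}$, the restriction $\Sol_{j+1}\to\Sol_j$ has contractible fibers $\sum_y(y=\sigma_j\varphi_j)$. By induction every $\Sol_j$ is contractible, say with center $c_j$. As $c_{j+1}$ restricts to $c_j$, the sequence $\varphi_j=c_j(j)$ defines an element of $\Sol$.

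The identity type of two elements $\varphi,\varphi'$ of $\Sol$ is again a type of the form $\Sol$, for the family $H'_j=(\varphi_j=\varphi'_j)$ and the maps induced by $\sigma_j$ and the given paths. So it has an element too, and $\Sol$ is contractible.
\end{proof}

\section{Cartesian Closure from Complete Segal Universes}\label{sec:local}
A complete Segal universe provides $[A,B]_\Gamma$ only when it classifies both $A$ and $B$. Without coproducts we cannot arrange this, and we are left with the objects $[A,A]_\Gamma$. We say that $\E$ has \emph{endomorphism objects} if these exist for all $A\to\Gamma$. In this section we show that they are enough.

We work in $\sP(\E)$. Let $\Eb\subseteq\sP(\E)$ be the full subcategory of retracts of representable presheaves, that is, the idempotent completion of $\E$. An object of $\Eb$ over $\Gamma\in\E$ is a retract of a representable over $\Gamma$, so the arguments below apply in every slice.

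\begin{lemma}\label{lem:retract}
The subcategory $\Eb$ is closed under finite limits. For $X\in\Eb$, the free loop object $LX=\Fix(\id_X)$ is representable. In particular, every $0$-truncated object of $\Eb$ is representable.
\end{lemma}

\begin{proof}
Consider a pullback $\sum_{a:A,b:B}(fa=_Cgb)$ of objects of $\Eb$. The identity types of a retract are retracts of identity types, and a sum indexed by a retract is a retract of the reindexed sum. Replacing first $C$, and then $A$ and $B$, by representables thus exhibits the pullback as a retract of a representable.

If $i:X\to R$ has a retraction $r$ and $R\in\E$, then $LX\simeq\Fix(ri)\simeq\Fix(ir)$, which is an equalizer in $\E$. If $X$ is $0$-truncated, then $X\simeq LX$.
\end{proof}

\begin{proposition}\label{prop:Ebar}
Let $\E$ have a subobject classifier $\Omega$ and endomorphism objects. Then $\Eb$ is closed under dependent products in $\sP(\E)$, and $\Omega$ is a subobject classifier of $\Eb$.
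\end{proposition}

\begin{proof}
By Lemma \ref{lem:retract}, a monomorphism of $\Eb$ becomes representable after pullback to any object of $\E$, so it is classified by $\Omega$. For dependent products, first let $p:T\to A$ be a morphism of $\E$ with fibers $B(a)$. We show that $\prod_{a:A}B(a)\in\Eb$.

\emph{Step 1: $p$ has a section $\sigma$.} The maps $f\mapsto fp$ and $g\mapsto g\sigma$ exhibit $T^A$ as a retract of the representable $T^T$. The product is the fiber of $T^A\to A^A$ over the identity, so it lies in $\Eb$.

\emph{Step 2: $p$ is a monomorphism.} By Step 1 we have $\Omega^A\in\Eb$. The product is the identity type in $\Omega^A$ between the characteristic map of $p$ and the constant map at $\top$. It is a proposition in $\Eb$, hence representable. It follows that for representable $B$ the formula for $\|B\|$ in Section \ref{sec:conv} defines a representable proposition, with the usual universal property for representable propositions.

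\emph{Step 3: $p$ is arbitrary.} For a representable type $B$ put
\[
\Const(B)=\sum_{f:B\to B}\ \prod_{x,y:B}(fx=fy).
\]
For $(f,c):\Const(B)$ the type $\Fix(f)$ is a proposition, by the fixed point lemma of Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}. It is representable at every stage, and $x\mapsto fx$ defines a map $B\to\Fix(f)$. So we obtain a map $\|B\|\times\Const(B)\to B$ that selects a fixed point of $f$. The only fixed point of the constant map at $b$ is $b$. Hence $B$ is a retract of $\|B\|\times\Const(B)$, and $\prod_aB(a)$ is a retract of
\[
\prod_a\|B(a)\|\times\prod_a\Const(B(a)).
\]
The first factor is representable by Step 2. The second is the equalizer of two maps
\[
\prod_{a:A,\ x:B(a)}B(a)\ \rightrightarrows\prod_{a:A,\ x,y:B(a)}B(a),
\]
and both of these products lie in $\Eb$ by Step 1.

Finally, let $T\to A\to\Gamma$ be morphisms of $\Eb$. The dependent product is a retract of its pullback along a retraction from a representable onto $\Gamma$, so we may assume $\Gamma\in\E$ and work in that slice. If $r:A'\to A$ is a retraction with $A'$ representable, then $\prod_aB(a)$ is a retract of $\prod_{a'}B(ra')$. The family $B(ra')$ is a retract of a representable family, so we are done.
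\end{proof}

Idempotents can be split by sequential limits; see \cite{Shu16} for the type-theoretic version. Here we must also see that the limit stays in $\E$.

\begin{proposition}\label{prop:split}
If $\E$ also has a natural number object, then $\Eb=\E$.
\end{proposition}

\begin{proof}
Since $\tau_0\Eb=\tau_0\E$, Lemma \ref{lem:rec} applies to $\Eb$. Let $X\in\Eb$, let $i:X\to LX$ be the inclusion of constant loops, and let $r:LX\to X$ be the projection. Define
\[
\alpha:X^\bN\to(LX)^\bN,\quad \alpha(x)_j=i(x_{j+1}),\qquad\quad
\beta:(LX)^\bN\to X^\bN,\quad\beta(y)_j=r(y_j).
\]
The object $(LX)^\bN\simeq L(X^\bN)$ is representable by Lemma \ref{lem:retract}, so $\Fix(\alpha\beta)$ is representable. On the other hand, by Lemma \ref{lem:rec},
\[
\Fix(\alpha\beta)\simeq\Fix(\beta\alpha)\simeq\sum_{x:X^\bN}\prod_j(x_{j+1}=x_j)\simeq X.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:localglobal}
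Let $\E$ be finitely complete with a subobject classifier. Assume that $\E$ has a natural number object, or is idempotent complete, or has finite coproducts. Then $\E$ has sufficient complete Segal universes if and only if it is locally Cartesian closed and has sufficient universes.
\end{theorem}

\begin{proof}
By Section \ref{sec:conv}(\ref{it:univ}), it remains to show that sufficient complete Segal universes imply local Cartesian closure. They give endomorphism objects, so $\Eb$ is locally Cartesian closed with a subobject classifier. In the first two cases $\Eb=\E$, by Proposition \ref{prop:split} or by definition.

In the third case, note that $\E\to\Eb$ preserves the colimits that exist in $\E$. Coproducts are disjoint and universal in $\Eb$ by \cite{FR}, hence also in $\E$. Now the argument of \cite{Ras} applies. Given $f:A\to\Gamma$ and $g:B\to\Gamma$, a complete Segal universe classifying $f+g$ classifies both, and so provides $[A,B]_\Gamma$.
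\end{proof}

\section{Local Systems and Coequalizers}\label{sec:systems}
From now until Section \ref{sec:examples}, $\E$ is locally Cartesian closed with a subobject classifier. In this section we prove the two halves of the inductive step.

\begin{definition}
A \emph{graph} is a pair of maps $s,t:A\to V$. A \emph{cocone} with vertex $Z$ is a map $z:V\to Z$ with paths $z(sa)=z(ta)$ for $a:A$. A cocone with vertex $Q$ is \emph{universal for} $Z$ if the induced map from $Z^Q$ to the type of cocones with vertex $Z$ is an equivalence.

A \emph{local system} is a family of types $M(w)$ for $w:V$, with equivalences $e_a:M(sa)\simeq M(ta)$ for $a:A$. The type of maps of local systems is
\[
\Hom(M,M')=\sum_{\varphi:\prod_w(M(w)\to M'(w))}\ \prod_{a:A}(e'_a\varphi_{sa}=\varphi_{ta}e_a),
\]
and $\Iso(M,M')$ is the subobject of fiberwise equivalences.
\end{definition}

A cocone $z$ and a point $y:Z$ give a local system $Z^y(w)=(zw=y)$.

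\begin{definition}
Let $\K$ be a class of types that is stable under change of context and passage to subobjects. A local system $R$ with fibers in $\K$, together with a point $r:R(v)$, is \emph{$\K$-free on $v$} if evaluation $\Hom(R,M)\to M(v)$ is an equivalence for every local system $M$ with fibers in $\K$, in every context.
\end{definition}

The first half builds coequalizers from free local systems.

\begin{proposition}\label{prop:recognition}
Suppose that in context $v:V$ there is a $\K$-free local system $(R_v,r_v)$ on $v$, and that a universe $\U$ classifies the family $R_v(w)$ over $V\times V$. Then there is a cocone $q:V\to Q$ such that
\begin{enumerate}
\item $q$ is surjective and $(qw=qv)\simeq R_v(w)$;
\item $q$ is universal for every type whose identity types lie in $\K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\U$-small local systems form the type $\sum_{M:V\to\U}\prod_a(M(sa)=M(ta))$. By univalence its identity types are the types $\Iso(M,M')$. Let $q:V\to Q$ be the surjection onto the image of $v\mapsto R_v$.

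For $a:A$, let $\epsilon_a:R_{ta}\to R_{sa}$ be the map sending $r_{ta}$ to $e_a(r_{sa})$. For each $M$ with fibers in $\K$, evaluation identifies precomposition with $\epsilon_a$ with the equivalence $e_a:M(sa)\to M(ta)$. Taking $M=R_{ta}$ and $M=R_{sa}$ shows that $\epsilon_a$ is invertible. So the $\epsilon_a$ make $q$ a cocone, and evaluation is an equivalence of local systems
\[
\bigl(w\mapsto\Hom(R_w,R_v)\bigr)\ \simeq\ R_v .
\]
Under it, $w\mapsto\Iso(R_w,R_v)$ becomes a sub-local system $I\subseteq R_v$ containing $r_v$. Freeness gives a map $R_v\to I$ whose composite with the inclusion fixes $r_v$, and so is the identity. Hence $I=R_v$. This proves (1), and shows more precisely that $Q^{qv}$, pointed by reflexivity, is $\K$-free on $v$.

Now let $z:V\to Z$ be a cocone, where the identity types of $Z$ lie in $\K$. For $x:Q$ put
\[
D(x)=\sum_{y:Z}\Hom(Q^x,Z^y).
\]
By freeness, $D(qv)\simeq\sum_y(zv=y)$ is contractible. Since $q$ is surjective, every $D(x)$ is contractible, and so is
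\[
\prod_{x:Q}D(x)\ \simeq\ \sum_{f:Q\to Z}\ \prod_{x:Q}\Hom(Q^x,Z^{fx}).
\]
Path induction identifies $\prod_{x,w}((qw=x)\to(zw=fx))$ with $\prod_w(zw=fqw)$. It also turns compatibility with the maps $e_a$ into the data that make such a homotopy a path of cocones $z=fq$. So the displayed type is the fiber over $z$ of the map from $Z^Q$ to cocones, which proves (2).
\end{proof}

The second half builds free local systems from colimits one level down. For $k\ge-1$, consider the following statement.
\begin{quote}
$(\mathrm{C}_k)$ \ For every $\Gamma$, the subcategory $\tau_k(\E_{/\Gamma})$ is reflective in $\E_{/\Gamma}$ and has finite colimits.
\end{quote}

\begin{proposition}\label{prop:free}
Assume $(\mathrm{C}_k)$, and if $k\ge0$ assume that $\E$ has a natural number object. Let $\K$ be the class of $k$-truncated types. Then every graph has a $\K$-free local system on $v$, in context $v:V$.
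\end{proposition}

\begin{proof}
After passing to the slice over $V$, we may assume that $v$ is a global point. It suffices to find an initial object $R$ in the $\infty$-category of $k$-truncated local systems $M$ with a point of $M(v)$. Indeed, if $M$ is a $k$-truncated local system in context $\Gamma$, then $\prod_\Gamma M$ is a global one and $\Hom(R,\prod_\Gamma M)\simeq\prod_\Gamma\Hom(R,M)$. So $R$ is then free in every context.

If $k=-1$, take the intersection of all $M:V\to\Omega$ that contain $v$ and satisfy $M(sa)=M(ta)$ for all $a$. From now on let $k\ge0$ and $\C=\tau_k(\E_{/V})$. It has geometric realizations by Section \ref{sec:conv}(\ref{it:real}).

For any graph $s,t:X\to V$ and $M\in\C$, put $X\otimes M=\tau_k(t_!s^*M)$. This functor has the right adjoint $s_*t^*$, so it preserves colimits. An \emph{$X$-module} is an object $M\in\C$ with a map $X\otimes M\to M$, that is, with maps $M(sx)\to M(tx)$ for $x:X$. It is \emph{pointed} if a point of $M(v)$ is given.

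\emph{Step 1: There is an initial pointed $X$-module.} Let $X(u,w)$ be the fiber of $X\to V\times V$. For $j:\bN$ put
\[
P_j(w)=\sum_{u:[j]\to V}(v=u_0)\times(u_j=w)\times\prod_{i<j}X(u_i,u_{i+1}).
\]
Then $P_0(w)\simeq(v=w)$ and $P_{j+1}(w)\simeq\sum_uP_j(u)\times X(u,w)$. So $P=\sum_jP_j$ is a pointed module, though not a truncated one. A module map $P\to M$ is a sequence of maps $\varphi_j:P_j\to M$ over $V$, with a path from each $\varphi_{j+1}$ to the map determined by $\varphi_j$ and the action. By Lemma \ref{lem:rec} this amounts to $\varphi_0$, that is, to a point of $M(v)$.

A module structure is also a map $P\to s_*t^*P$, and $s_*t^*$ preserves $k$-truncated objects. Hence $\tau_kP$ is a module, with the same module maps as $P$ into every $k$-truncated module. It is the required initial object.

\emph{Step 2: A presentation of local systems.} Let $X=A+A^{\mathrm{op}}+A^{\mathrm{op}}$, where $A^{\mathrm{op}}$ is the reversed graph, and let $\A$ be the $\infty$-category of pointed $X$-modules. An object of $\A$ carries maps
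\[
e:s^*M\to t^*M,\qquad l,r:t^*M\to s^*M .
\]
By Section \ref{sec:conv}(\ref{it:insert}), $\A$ has geometric realizations, computed in $\C$.

Let $Y$ be the graph with one loop at $sa$ and one loop at $ta$ for each $a:A$. Every $M\in\A$ has two $Y$-module structures, natural in $M$:
\[
\rho_0=(le,\,er),\qquad\rho_1=(\id,\id)\qquad:\ Y\otimes M\to M .
\]
The $\infty$-category of arrows with a chosen left inverse and a chosen right inverse is equivalent to the $\infty$-category of invertible arrows. Therefore the pointed $k$-truncated local systems are the objects of $\A$ equipped with a path $\rho_0\simeq\rho_1$.

\emph{Step 3: Varying the path.} Let $\B$ be the ordinary category of finite sets $K$ with two marked points $b_0,b_1$, which may coincide. Let $\M$ be the $\infty$-category of pairs $(K,M)\in\B\times\A$ equipped with a map
\[
y:K\cdot(Y\otimes M)\to M
\]
and paths $y|_{b_0}\simeq\rho_0$ and $y|_{b_1}\simeq\rho_1$. Here $K\cdot(-)$ is the $K$-fold coproduct. A morphism $(K,M)\to(K',M')$ over $u:K\to K'$ is the same as a morphism $M\to u^*M'$ in the fiber $\M_K$, where $u^*$ restricts $y$.

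By Step 2, the fiber $\M_1$ over the one-point set is the $\infty$-category of pointed $k$-truncated local systems. If $b_0\ne b_1$, then $\M_K$ is the $\infty$-category of pointed modules over the graph $X+(K\setminus\{b_0,b_1\})\times Y$. It has an initial object $F_K$ by Step 1, and consequently
\begin{equation}\label{eq:free}
\Map_\M\bigl(F_K,(K',M')\bigr)\simeq\Hom_\B(K,K').
\end{equation}
In particular, $K\mapsto F_K$ is a functor on the sets with distinct marked points.

\emph{Step 4: Realization.} Consider the simplicial set $\Delta^1$, marked by its two endpoints. These are distinct in every degree, so we obtain a simplicial object $F_j=F_{\Delta^1_j}$ of $\M$. Let $M_\bullet$ be its image in $\A$. The colimit of $(\Delta^1_\bullet,M_\bullet)$ in $\B\times\A$ is $(1,|M_\bullet|)$.

This colimit is preserved by the functor $(K,M)\mapsto Y\otimes M$. It is also preserved by $(K,M)\mapsto K\cdot(Y\otimes M)$. Indeed, the simplicial indexing category is sifted and $\Delta^1$ is weakly contractible, so
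\[
\operatorname*{colim}_j\ \Delta^1_j\cdot(Y\otimes M_j)\ \simeq\ \operatorname*{colim}_j\ \operatorname*{colim}_i\ \Delta^1_i\cdot(Y\otimes M_j)\ \simeq\ \operatorname*{colim}_j\ Y\otimes M_j .
\]
By Section \ref{sec:conv}(\ref{it:insert}), $F_\bullet$ has a colimit $R$ in $\M$, and it lies in $\M_1$. For every $M'\in\M_1$, equation \eqref{eq:free} gives
\[
\Map_{\M_1}(R,M')\simeq\Map_\M(R,M')\simeq\lim_j\Hom_\B(\Delta^1_j,1)\simeq *.
\]
So $R$ is the initial pointed $k$-truncated local system.
\end{proof}

\section{Colimits in Elementary \texorpdfstring{$(n,1)$}{(n,1)}-Toposes}\label{sec:n}
We can now carry out the induction.

\begin{theorem}\label{thm:main}
Let $0\le n<\infty$. Let $\E$ be locally Cartesian closed with a subobject classifier, and assume that every $(n-1)$-truncated morphism is classified by a universe. If $n\ge1$, assume that $\E$ has a natural number object. Then $\tau_n\E$ is reflective in $\E$ and is an elementary $(n+1,1)$-topos. Its finite colimits are universal, and the functor $\Gamma\mapsto\tau_{n-1}(\E_{/\Gamma})^\simeq$ takes them to limits.
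\end{theorem}

\begin{proof}
We prove $(\mathrm{C}_k)$ for $-1\le k\le n$ by induction. The case $k=-1$ follows from propositional truncation and finite coproducts.

Assume $(\mathrm{C}_k)$ with $k<n$, and take a graph in any slice of $\E$. Proposition \ref{prop:free} gives free $k$-truncated local systems $R_v$. They form a $k$-truncated family over $V\times V$, which is classified by a universe. Proposition \ref{prop:recognition} then gives a cocone $q:V\to Q$ that is universal for all $(k+1)$-truncated types. The identity types of $Q$ are $k$-truncated on the image of the surjection $q$, so $Q$ is $(k+1)$-truncated.

For graphs without edges, this construction is the reflection onto $(k+1)$-truncated objects. For general graphs it gives coequalizers of such objects. Finite coproducts are the reflections of the coproducts in the slice. This proves $(\mathrm{C}_{k+1})$.

The subcategory $\tau_n\E$ contains $\Omega$ and is closed under finite limits and dependent products. So it is locally Cartesian closed and its colimits are universal. In any universe, the subobject of $(n-1)$-truncated types is an $n$-truncated universe. Hence $\tau_n\E$ is an elementary $(n+1,1)$-topos.

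By Section \ref{sec:conv}(\ref{it:omega}), these universes form a directed poset. So $\Gamma\mapsto\tau_{n-1}(\E_{/\Gamma})^\simeq$ is a filtered union of representable functors on $\tau_n\E$, and therefore takes finite colimits to limits.
\end{proof}

\begin{remark}\label{rem:zero}
For $n=0$ the universe $\Omega$ suffices. Thus set truncations $\tau_0X$ exist in every slice of every locally Cartesian closed $\infty$-category with a subobject classifier. By Proposition \ref{prop:recognition}(1), the identity type between the classes of $x$ and $y$ in $\tau_0X$ is $\|x=y\|$.
\end{remark}

Combining Theorems \ref{thm:localglobal} and \ref{thm:main} gives a version in which both Cartesian closure and colimits are conclusions.

\begin{corollary}
Let $\E$ be finitely complete, with a subobject classifier, a natural number object and sufficient complete Segal universes. Then $\E$ is locally Cartesian closed, and $\tau_n\E$ is an elementary $(n+1,1)$-topos for every finite $n\ge0$.
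\end{corollary}

We next examine the hypothesis on $\bN$.

\begin{definition}
A universe $\U$ is \emph{closed} if $\Omega$ is $\U$-small and the $\U$-small types are closed under $\Sigma$, $\Pi$ and identity types.
\end{definition}

A closed universe contains every proposition $p$, because $p\simeq(p=\top)$. It is therefore closed under subobjects, contains $2\subseteq\Omega$, and is closed under finite coproducts.

Rasekh obtained $\bN$ from the circle in the case $n=\infty$ \cite{RasN}. In part (2) below we use the splitting of the integers into even and odd ones, as do Sattler and W\"arn \cite{SW}.

\begin{proposition}\label{prop:nno}
Let $\E$ be locally Cartesian closed with a subobject classifier. Then $\E$ has a natural number object in each of the following cases.
\begin{enumerate}
\item $\E$ has a closed universe.
\item Every set is classified by a universe, and the coequalizer $S$ of $1\rightrightarrows1$ exists.
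\end{enumerate}
\end{proposition}

\begin{proof}
An elementary topos has a natural number object as soon as it has a monic endomorphism and a global point disjoint from its image \cite[Section D5.1]{Joh}. We find these in $\tau_0\E$.

(1) Let $\U$ be closed. The operation $X\mapsto X+1$ induces an endomorphism of $\tau_0\U$ whose image is disjoint from the class of the empty type. Given an equivalence $X+1\simeq Y+1$, the added point and the image of the added point both have decidable equality with all points of $Y+1$. Composing with their transposition gives $X\simeq Y$. So the endomorphism is monic, by Remark \ref{rem:zero}.

(2) Taking the fiber at the base point defines a functor from $\tau_0(\E_{/S})$ to sets with an automorphism. It is fully faithful because colimits are universal. It is essentially surjective because a set with an automorphism is a loop in a universe of sets. The set truncation of $1\to S$ in $\E_{/S}$ therefore gives an initial pointed set with an automorphism, say $(Z,0,\sigma)$.

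Define an automorphism of $Z\times2$ by $\theta(z,0)=(z,1)$ and $\theta(z,1)=(\sigma z,0)$. Initiality gives maps
\[
d:(Z,0,\sigma)\to(Z,0,\sigma^2),\qquad h:(Z,0,\sigma)\to(Z\times2,(0,0),\theta).
\]
Since $\theta^2=\sigma\times\id$, uniqueness gives $hd(z)=(z,0)$. So $d$ is monic. The point $\sigma0$ is disjoint from its image, because $h(\sigma0)=(0,1)$.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $1\le n<\infty$. Let $\E$ be a locally Cartesian closed $(n+1,1)$-category with a subobject classifier, in which every $(n-1)$-truncated morphism is classified by a universe. The following are equivalent:
\begin{enumerate}
\item $\E$ has all finite colimits, that is, it is an elementary $(n+1,1)$-topos.
\item The coequalizer of $1\rightrightarrows1$ exists.
\item $\E$ has a natural number object.
\end{enumerate}
They hold whenever $\E$ has a closed universe.
\end{corollary}

\begin{proof}
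Combine Theorem \ref{thm:main} and Proposition \ref{prop:nno}.
\end{proof}

\section{Colimits in Elementary \texorpdfstring{$\infty$}{oo}-Toposes}\label{sec:infty}
To pass to the limit we need the truncated pushouts uniformly in an \emph{internal} natural number $n$. The resolution in Proposition \ref{prop:free} depends on $n$ being external. We replace it by W\"arn's construction, at the price of a closure condition due to Rijke \cite{Rij,CC}.

\begin{definition}
A universe $\U$ satisfies \emph{replacement} if the following holds in every context: if $A$ is $\U$-small, $Z$ has $\U$-small identity types and there is a surjection $A\to Z$, then $Z$ is $\U$-small.
\end{definition}

In this section we assume that every morphism is classified by a closed universe satisfying replacement. Then $\bN$ exists by Proposition \ref{prop:nno}. By Section \ref{sec:conv}(\ref{it:omega}), any finitely many morphisms are classified by one such universe that also contains $\bN$.

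When $n:\bN$ denotes a truncation level, we start counting at $-1$. For a closed universe $\W$, the predicate ``$X$ is $n$-truncated'' is defined by recursion on $n$ in $\Omega^\W$. Induction shows that it does not depend on $\W$, passes to subobjects, and implies that $X$ is $(n+1)$-truncated.

We regard a span $B\xleftarrow{f}A\xrightarrow{g}C$ as a graph with vertices $V=B+C$.

\begin{proposition}\label{prop:internal}
Let $\U$ be a closed universe that contains $\bN$ and satisfies replacement. In context $n:\bN$, every $\U$-small span has a $\U$-small $n$-truncated cocone that is universal for all $n$-truncated types.
\end{proposition}

\begin{proof}
Fix a closed universe $\W$ that classifies $\U_*\to\U$. We first ask for universality only for the class $\K$ of $\W$-small $n$-truncated types. A cocone as in the statement is unique, so its existence for all $\U$-small spans is a proposition depending on $n$. We prove this proposition by induction. For $n=-1$ take $\|B+C\|$.

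Assume it for $n$. Then $\U$-small types have $\U$-small $n$-truncations, $n$-truncated pushouts and $n$-truncated coequalizers. Since $\bN$ is $\U$-small, they also have $n$-truncated sequential colimits. All of these are universal for $\K$. Given a $\U$-small span and $v:V$, we construct a $\U$-small $\K$-free local system on $v$, following the zigzag construction of \cite{War}.

A \emph{diagram} $D$ consists of families $D_A,D_B,D_C$ of $\U$-small $n$-truncated types over $A,B,C$, with maps
\[
\alpha_a:D_A(a)\to D_B(fa),\qquad\beta_a:D_A(a)\to D_C(ga).
\]
Local systems correspond to the diagrams in which $\alpha$ and $\beta$ are equivalences. Given $D$, define $D'$ by $D'_B=D_B$, $D'_A(a)=D_B(fa)$ and $\alpha'=\id$, and let $D'_C(c)$ be the $n$-truncated pushout of
\[
D_C(c)\ \xleftarrow{\ \beta\ }\ \sum_{a:A,\ ga=c}D_A(a)\ \xrightarrow{\ \alpha\ }\ \sum_{a:A,\ ga=c}D_B(fa).
\]
The right-hand term supplies $\beta'$, and there is an evident map $D\to D'$.

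Let $M$ be a local system with fibers in $\K$. A map $D\to M$ amounts to maps $\varphi_B$ and $\varphi_C$ with homotopies $\varphi_C\beta_a\simeq e_a\varphi_B\alpha_a$. A map $D'\to M$ amounts to $\varphi_B$ and $\varphi'_C$ with homotopies $\varphi'_C\beta'_a\simeq e_a\varphi_B$. In the second description, the homotopy determines $\varphi'_C$ on the right-hand term of the pushout, and what remains is the first description. Hence $\Hom(D',M)\to\Hom(D,M)$ is an equivalence. There is a symmetric operation that makes $\beta$ an equivalence.

Let $D^0$ be empty over $A$, with fiber $\tau_n(v=w)$ at $w:B+C$. Then $\Hom(D^0,M)\simeq M(v)$. Diagrams form a type, so Lemma \ref{lem:rec} lets us apply the two operations alternately. This gives a sequence $D^0\to D^1\to\cdots$ indexed by $\bN$. Let $R_v$ be its fiberwise $n$-truncated colimit.

The map $\alpha$ is an equivalence at all odd stages, and $\beta$ is one at all positive even stages. The colimit can be computed along either subsequence, so $R_v$ is a local system. Moreover
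\[
\Hom(R_v,M)\simeq\lim_j\Hom(D^j,M)\simeq M(v),
\]
so $R_v$ is $\K$-free on $v$.

Proposition \ref{prop:recognition} now gives a surjective cocone $V\to Q$ that is universal for all $\W$-small $(n+1)$-truncated types. The identity types of $Q$ are $\U$-small and $n$-truncated. So $Q$ is $\U$-small by replacement, and it is $(n+1)$-truncated. This completes the induction.

By uniqueness the cocone does not depend on $\W$. Every family is $\W$-small for a suitable $\W$, so the cocone is universal for all $n$-truncated types.
\end{proof}

In particular, every type $X$ has a Postnikov tower $(\tau_nX)_{n:\bN}$. The limit of a tower with maps $p_n:Z_{n+1}\to Z_n$ is the type $\sum_{z:\prod_nZ_n}\prod_n(p_nz_{n+1}=z_n)$.

\begin{definition}
\emph{Postnikov towers converge} in $\E$ if $X\to\lim_n\tau_nX$ is an equivalence for every type $X$ in every context.
\end{definition}

We do not ask that every tower be the Postnikov tower of its limit.

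\begin{theorem}\label{thm:infty}
Let $\E$ be locally Cartesian closed with a subobject classifier. Assume that every morphism is classified by a closed universe satisfying replacement, and that Postnikov towers converge. Then $\E$ has finite colimits. Moreover, every closed universe that contains $\bN$ and satisfies replacement is closed under them.
\end{theorem}

\begin{proof}
Let $\T\subseteq\E_{/\bN}$ be the full subcategory of families $Z$ such that $Z_n$ is $n$-truncated for all $n$. By Proposition \ref{prop:internal}, it is reflective and has finite colimits. Define $S:\T\to\T$ by $(SZ)_{-1}=1$ and $(SZ)_{n+1}=Z_n$. Let $\Tow$ be the $\infty$-category of objects $Z\in\T$ with a map $Z\to SZ$. It has finite colimits, computed in $\T$, by Section \ref{sec:conv}(\ref{it:insert}).

Let $T:\E\to\Tow$ be the Postnikov tower functor, so that $TX$ is the reflection of $\bN\times X$ into $\T$. For $Z\in\Tow$ we have
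\[
\Map_\Tow(TX,Z)\simeq\mathrm{Eq}\bigl(\Map_{/\bN}(\bN\times X,Z)\rightrightarrows\Map_{/\bN}(\bN\times X,SZ)\bigr)\simeq\Map_\E(X,\lim Z).
\]
So $T$ is left adjoint to $\lim$. Convergence says that the unit is an equivalence. Hence $T$ identifies $\E$ with a coreflective subcategory of $\Tow$, and such a subcategory is closed under the colimits of $\Tow$.

It follows that $\E$ has finite colimits, and that a pushout is the limit of the $n$-truncated pushouts. The same argument applies in every slice. If $\U$ is a universe as in the statement and the span is $\U$-small, then so are these truncated pushouts and their limit.
\end{proof}

\begin{remark}
The conclusion is Shulman's definition of an elementary $\infty$-topos \cite{Shu17}. Conversely, a closed universe that contains $\bN$ and is closed under finite colimits satisfies replacement, by Rijke's join construction \cite{Rij}. So the hypothesis on universes in Theorem \ref{thm:infty} is necessary for its conclusion.
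\end{remark}

\section{Examples and Non-Examples}\label{sec:examples}
We now test the hypotheses of our theorems, and then turn to the lifting conjecture.

\medskip
\noindent\textbf{Lattices:} The subobject classifier cannot be omitted from Theorem \ref{thm:localglobal}.

\begin{example}\label{ex:lattice}
Let $\E$ be a finite lattice that is not distributive. It has finite limits and colimits, and it is not Cartesian closed. For $a\le b$, the assignment $x\mapsto(a\wedge x\le x)$ is a fully faithful map of Cartesian fibrations from $\E_{/b}$ to the codomain fibration. So the constant simplicial object $b$ is a complete Segal universe classifying $a\le b$, and $\E$ has sufficient complete Segal universes.
\end{example}

\noindent\textbf{Finiteness Conditions:} Neither $\bN$ nor the universes can be omitted from Theorem \ref{thm:main}. For $\bN$ this is shown by Anel's $\pi$-finite spaces \cite{Ane}. For the universes we have the following example.

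\begin{example}
Let $\E$ consist of the $1$-truncated spaces for which a single positive integer annihilates all fundamental groups. This class contains the sets and is closed under finite limits and dependent products. So $\E$ is locally Cartesian closed with $\Omega$ and $\bN$. A coequalizer of $1\rightrightarrows1$ would have a fundamental group that surjects onto every finite cyclic group, which is impossible.
\end{example}

\noindent\textbf{Truncated Spaces:} Replacement cannot be omitted from Theorem \ref{thm:infty}. The next example combines observations from \cite{FR} and \cite{BBGS}.

\begin{example}
Let $\E$ consist of the spaces that are $m$-truncated for some $m$. For $m\ge0$ and $\kappa$ inaccessible, the $\kappa$-small $m$-truncated spaces form a closed universe in $\E$. If there are arbitrarily large inaccessible cardinals, these universes classify all morphisms. Postnikov towers exist and are eventually constant. However, $1\leftarrow S^1\to1$ has no pushout \cite{FR}.
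\end{example}

\noindent\textbf{Parametrized Complete Modules:} Convergence cannot be omitted from Theorem \ref{thm:infty} either.

\begin{theorem}\label{thm:counter}
Assume that there are arbitrarily large inaccessible cardinals. There is a locally Cartesian closed $\infty$-category $\E$ with a subobject classifier such that:
\begin{enumerate}
\item every morphism is classified by a closed universe satisfying replacement;
\item $\E$ contains $\s$ as a full subcategory closed under limits and colimits;
\item $\E$ does not have pushouts.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=\mathbb{Q}[x_1,x_2,\dots]$, with derived $\infty$-category $\D$. Let $\D_m\subseteq\D$ consist of the complexes $M$ for which
\begin{equation}\label{eq:complete}
\textstyle\prod_{j\ge0}M\to\prod_{j\ge0}M,\qquad(b_j)\mapsto(b_j-x_ib_{j+1})
\end{equation}
is an equivalence for all $i\ge m$. This is the right orthogonal of the shifts of the modules $R[1/x_i]$ with $i\ge m$, so it is an exact accessible localization of $\D$. It contains every module on which these $x_i$ act nilpotently, and $\D_m\subseteq\D_{m+1}$.

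Let $\X$ be the $\infty$-category of pairs $(X,M)$, where $X$ is a space and $M:X\to\D$ is a functor. Let $\X_m$ consist of the pairs in which $M$ takes values in $\D_m$. Families of objects in a presentable stable $\infty$-category form a Grothendieck $\infty$-topos \cite{Hoy}, so this applies to $\X$ and to each $\X_m$. Localizing $M$ defines a left exact reflection $P_m:\X\to\X_m$. Hence $\X_m$ is closed under finite limits and dependent products in $\X$, and
\[
\E=\bigcup_m\X_m
\]
is locally Cartesian closed.

For a morphism $f:(X,M)\to(Y,M')$, let $\phi(f)$ be the fiber of $M\to f^*M'$. The following facts are immediate from this description.
\begin{itemize}
\item $f$ is a monomorphism if and only if $X\to Y$ is one and $\phi(f)=0$.
\item $f$ is a pullback of $P_mf$ if and only if $\phi(f)$ takes values in $\D_m$.
\item The diagonal $\delta_f$ of $f$ satisfies $\phi(\delta_f)=\phi(f)[-1]$.
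\end{itemize}
By the first fact, $(\{0,1\},0)$ is a subobject classifier of $\E$, and $f$ is surjective exactly when it is surjective on the components of the underlying spaces. The functor $X\mapsto(X,0)$ is both left and right adjoint to $(X,M)\mapsto X$, which proves (2).

(1) For large inaccessible $\kappa$, the relatively $\kappa$-compact morphisms of $\X_m$ are classified by a closed universe $\U$ in $\X_m$; see \cite[Section 6.1.6]{HTT} and \cite{Shu19}. They are also closed under countable colimits in each slice. Every morphism of $\E$ is classified by such a universe for suitable $m$ and $\kappa$. Univalence and closure are expressed by finite limits and dependent products applied to the universal family, so $\U$ is a closed universe in $\E$ as well.

To check replacement, let $A\to Z$ be a surjection over $\Gamma$ in $\E$. Suppose that $A\to\Gamma$ and the diagonal of $f:Z\to\Gamma$ are $\U$-small. Then $\phi(\delta_f)$ takes values in $\D_m$, so $\phi(f)$ does too, and $f$ is a pullback of $P_mf$. Since $P_m$ is left exact, it preserves $\U$-small morphisms. So $P_mZ$ is the realization of the \v{C}ech nerve of the surjection $P_mA\to P_mZ$, whose terms are $\U$-small over $P_m\Gamma$. Hence $P_mf$ is $\U$-small, and so is $f$.

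(3) For $j\ge0$ let $M_j=R/(x_1^{j+1},x_2^{j+1},\dots)$, which lies in $\D_1$. Consider the span
\[
(\bN,M_\bullet)\ \longleftarrow\ (\bN,0)\ \longrightarrow\ (1,0).
\]
A cocone with vertex $(Y,M')$ is a point $y\in Y$ with maps $M_j\to M'_y$ for all $j$. Suppose that a pushout exists in $\E$. Testing against the objects $(Y,0)$ shows that it has the form $(1,C)$. Then $C$ is the coproduct of the $M_j$ in $\bigcup_m\D_m$. Choose $m$ with $C\in\D_m$, and put $x=x_m$.

Let $T=\bigoplus_{j\ge0}\mathbb{Q}[x]/(x^{j+1})$, with the other variables acting by zero, and let $a_j$ be the generator of the $j$-th summand. Then $T\in\D_{m+1}$. The maps $M_j\to T$ sending $1$ to $a_j$ factor through $C$, so $H_0(C)\to T$ is surjective. The map \eqref{eq:complete} for $i=m$ is surjective for $H_0(C)$, hence also for $T$. So there are $b_j\in T$ with $b_j-xb_{j+1}=a_j$. For every $j$ this gives
\[
b_0=\sum_{i\le j}x^ia_i+x^{j+1}b_{j+1}.
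\]
The $j$-th component of $b_0$ is therefore $x^ja_j\ne0$ for every $j$. This is impossible in a direct sum.
\end{proof}

\noindent\textbf{Toposes That Do Not Lift:} A universe containing an Eilenberg--Mac Lane object forces its torsors to form a set, up to local equivalence. We arrange for this to fail. The idea is a higher version of a problem raised by Blass, whether nonabelian $H^1$ is a set without the axiom of choice \cite{Bla}. The use of a large topological group is modelled on work of Roberts \cite{Rob}.

\begin{theorem}\label{thm:nolift}
For every $n\ge1$ there is an elementary $(n+1,1)$-topos $\E$ that is not equivalent to $\tau_n\widehat\E$ for any elementary $(m+1,1)$-topos $\widehat\E$ with $n<m\le\infty$.
\end{theorem}

\begin{proof}
For a small ordinal $\alpha$ let $G_\alpha=(\bZ/2)^{\alpha\times\bN}$, with coordinates $\chi_{\beta,i}$. Call a subgroup \emph{open} if it contains all elements that vanish on some subset of $\alpha\times\bN$ meeting each $\{\beta\}\times\bN$ in a finite set. Open subgroups are closed under finite intersections. A subgroup of $G_\alpha$ is open if and only if its preimage under the projection $G_{\alpha'}\to G_\alpha$ is open, for $\alpha'\geq\alpha$.

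Put $K_\alpha=K(G_\alpha,n+1)$. For an $n$-truncated map $Y\to K_\alpha$ and a point $y\in Y$, let $G_y\subseteq G_\alpha$ be the image of $\pi_{n+1}(Y,y)$. Equivalently, $G_y$ is the kernel of the connecting map from $G_\alpha$ to $\pi_n$ of the fiber. A morphism $f$ over $K_\alpha$ gives $G_y\subseteq G_{fy}$. In a pullback of $n$-truncated objects over $K_\alpha$ we have $G_{(y,y')}=G_y\cap G_{y'}$, because $\pi_n$ of the fiber of the pullback injects into the product.

Let $\E_\alpha\subseteq\tau_n(\s_{/K_\alpha})$ consist of the objects for which every $G_y$ is open. It is closed under finite limits and subobjects. It is coreflective, by discarding the components on which $G_y$ is not open. Hence it is locally Cartesian closed. It contains all constant objects. In particular it contains $\Omega$, $\bN$, and the universes of $\kappa$-small $(n-1)$-truncated spaces, which classify all its $(n-1)$-truncated morphisms.

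The maps $K_{\alpha'}\to K_\alpha$ have $n$-connected fibers, so pullback along them is fully faithful on $n$-truncated objects. It replaces each $G_y$ by its preimage, and so commutes with the coreflections. We thus get fully faithful functors $\E_\alpha\to\E_{\alpha'}$ that preserve all the structure above. Their union $\E$ is locally small, and it is an elementary $(n+1,1)$-topos by Theorem \ref{thm:main}.

Let $F^\beta_i$ be the pullback of $1\to K(\bZ/2,n+1)$ along the map induced by $\chi_{\beta,i}$. All its points have $G_y=\ker\chi_{\beta,i}$. So $F^\beta=\coprod_iF^\beta_i$ is an object of $\E$ over $\bN$. The map $F^\beta\to\bN$ is surjective, and its pullback along itself is the constant family with fiber $K(\bZ/2,n)$.

Suppose that $\E\simeq\tau_n\widehat\E$. As $m>n$, some universe $\U$ of $\widehat\E$ classifies the object $K(\bZ/2,n)$ of $\E$. Being $\U$-small is a proposition, so $\U$ classifies every $F^\beta\to\bN$. Thus each $\beta$ defines a global point of the set $\tau_0(\U^\bN)$, which is an object of $\E$. Since $\E$ is locally small, two distinct ordinals $\beta$ and $\gamma$ define the same point.

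Let $T$ be the object of equivalences $F^\beta\simeq F^\gamma$ over $\bN$. It is $n$-truncated, so it lies in $\E$. By Remark \ref{rem:zero} we have $\|T\|=1$, so $T$ has a point $t$ when viewed in some $\E_\alpha$ with $\alpha>\beta,\gamma$. The equivalence $T\times F^\beta\simeq T\times F^\gamma$ over $T\times\bN$ gives
\[
G_t\cap\ker\chi_{\beta,i}=G_t\cap\ker\chi_{\gamma,i}\qquad\text{for all } i .
\]
Since $G_t$ is open, it contains the basis vector indexed by $(\beta,i)$ for all large $i$. That vector lies in the right-hand side but not in the left-hand side, a contradiction.
\end{proof}

\end{document}
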